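\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Oof}{\mathcal{O}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wmin}{\underline{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Old}{Old}
\DeclareMathOperator{\New}{New}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}
\title{The limits of constant round distributed domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the subgraph-closed graph classes on which the minimum weight
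dominating set problem can be approximated within a constant factor in a
constant number of LOCAL rounds. They are exactly the classes that do not
contain the $1$-subdivisions of graphs of arbitrarily large average degree.
We prove a corresponding dichotomy for distance-$r$ domination for every~$r$,
and obtain a distributed characterization of bounded expansion. Our algorithm
is deterministic and does not need sparsity: it works on every ladder-free
class of linear neighborhood complexity.

\keywords{Dominating set \and LOCAL model \and Dichotomy \and Bounded
expansion \and Neighborhood complexity.}
\end{abstract}

\section{Introduction}

A set $D$ of vertices dominates a graph $G$ if the closed neighborhoods of its
members cover $V(G)$. It is a distance-$r$ dominating set if the balls of
radius~$r$ around its members do so. Given positive weights on the vertices,
we look for such a set of least total weight. Sequentially, the greedy
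algorithm achieves a logarithmic approximation ratio~\cite{chvatal}, and
improving on this is NP-hard even for unit weights~\cite{dinur}. Constant
ratios are possible on restricted inputs, for instance on graphs of bounded
arboricity~\cite{bansal,dgi}.

We consider the problem in the LOCAL model. The input graph is the
communication network, its vertices carry distinct identifiers, and in each
round every vertex may send arbitrary messages to its neighbors. We call a
problem \emph{locally approximable} on a class of graphs if a constant
approximation ratio can be achieved on the class in a constant number of
rounds. Kuhn, Moscibroda and Wattenhofer~\cite{kmw} proved that neither
dominating set nor vertex cover is locally approximable on general graphs.

For unit weights, dominating set was shown to be locally approximable on
planar graphs by Lenzen et al.~\cite{lpw}, on graphs of bounded genus by Amiri
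et al.~\cite{ass}, and on classes excluding a topological minor by Czygrinow
et al.~\cite{chww}. Kublenz, Siebertz and Vigny~\cite{ksv} reached the classes
of bounded expansion. In fact they only need a bound on $\nabla_1$, the edge
density of $1$-shallow minors. They name the search for the most general
classes with such algorithms as a main goal of the area, and ask in particular
about bounded degeneracy. Dory, Ghaffari and Ilchi~\cite{dgi} answered this
last question negatively, already for arboricity~$2$.

Since then the progress has mostly concerned the ratio. On planar graphs it
went down to $11+\eps$~\cite{heydt}, $8+\eps$~\cite{waw},
$7+\eps$~\cite{as,picavet} and finally~$7$~\cite{asw}, which is optimal for
deterministic algorithms~\cite{hls}. Picavet~\cite{picavet} obtained the ratio
$d+1+\eps$ for graphs of maximum average degree $d$ and bounded $\nabla_1$.
Less is known about weights. The algorithms of~\cite{asw} allow bounded
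integer weights on classes excluding a minor, and the algorithm of~\cite{dgi}
allows arbitrary weights but takes $\Oof(\log\Delta)$ rounds for maximum
degree~$\Delta$. For unweighted distance-$r$ domination on classes of bounded
expansion, an $\Oof(\log n)$-round algorithm is given in~\cite{aors}. To our
knowledge, it was open whether dominating set with arbitrary weights is
locally approximable even on planar graphs.

\medskip
We identify the most general classes for the weighted problem, among all
\emph{monotone} classes, that is, classes closed under taking subgraphs. Let
$\tau_\ell(G)$ be the largest ratio $|E(J)|/|V(J)|$ over all graphs $J$ such
that $G$ contains a subdivision of $J$ in which every edge is replaced by a
path with at most $\ell$ edges.

\begin{theorem}\label{thm:dichotomy}
Let $\Cc$ be a monotone class of graphs and let $r\geq 1$. The following are
equivalent.
\begin{enumerate}
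\item[(a)] Minimum weight distance-$r$ dominating set is locally approximable
on $\Cc$ by a deterministic algorithm.
\item[(b)] It is locally approximable on $\Cc$ by a randomized algorithm.
\item[(c)] $\tau_{2r}$ is bounded on $\Cc$.
\end{enumerate}
\end{theorem}

For ordinary domination the decisive parameter is therefore $\tau_2$. We have
$\tau_2\leq\nabla_1$, and the cliques with every edge subdivided twice have
bounded $\tau_2$ and unbounded $\nabla_1$. A class has bounded expansion if
and only if every $\tau_\ell$ is bounded on it~\cite{dvorak-thesis,sparsity}.
So bounded expansion can be defined in purely distributed terms.

\begin{corollary}\label{cor:be}
A monotone class has bounded expansion if and only if, for every~$r$, minimum
weight distance-$r$ dominating set is locally approximable on it.
\end{corollary}

The algorithm behind Theorem~\ref{thm:dichotomy} also applies to dense graphs.
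It uses two properties, both defined in Section~\ref{sec:prelim}. The first is
\emph{linear neighborhood complexity}: neighborhoods leave only $\Oof(|A|)$
different traces on any set $A$. The second is bounded \emph{rank} (Littlestone
dimension), which holds on all \emph{ladder-free} classes, also known as
edge-stable classes.

\begin{theorem}\label{thm:algorithm}
There is a deterministic LOCAL algorithm that, given integers $c\geq2$ and
$h\geq 0$ and a weighted graph of neighborhood complexity at most~$c$ and rank
at most~$h$, computes in $4h+6$ rounds a $(432c^3)^{2^h}$-approximation of a
minimum weight dominating set. Hence the problem is locally approximable on
every ladder-free class of linear neighborhood complexity.
\end{theorem}

This covers all first-order transductions of classes of bounded
expansion~\cite{pst} and all ladder-free classes of bounded twin-width or
merge-width~\cite{bg}. Neither assumption can be dropped. Graphs of
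arboricity~$2$ are ladder-free. Powers of paths have neighborhood complexity
at most~$3$, and on $k$th powers no deterministic constant round algorithm has
a ratio below $2k+1$~\cite{as}.

On sparse graphs we reduce the ratio to the best one possible. The next
theorem applies to all classes on the positive side of
Theorem~\ref{thm:dichotomy} for $r=1$.

\begin{theorem}\label{thm:ratio}
There is a deterministic LOCAL algorithm that, given an integer $c\geq2$,
numbers $d\geq 1$ and $0<\eps\leq1$, and a weighted graph of neighborhood
complexity at most $c$ and maximum average degree at most $d$, computes a
$(d+1)(1+\eps)$-approximation of a minimum weight dominating set in
$\Oof(d\,\eps^{-1}\log(c/\eps))$ rounds.
\end{theorem}

Up to $\eps$, this ratio is optimal for every even integer $d$, already for
unit weights~\cite{as}. In particular we get $7+\eps$ on planar graphs with
arbitrary weights. Theorem~\ref{thm:ratio} extends Picavet's
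ratio~\cite{picavet} to weights and to more classes, and it improves his bound
of $\Oof(\eps^{-4}\log^2(1/\eps))$ rounds. Unlike his algorithm, ours make no
attempt to limit local computation.

The necessity of (c) in Theorem~\ref{thm:dichotomy} does depend on the
weights, see Example~\ref{ex:unweighted}. For unit weights we do not obtain an
exact characterization, but we show that Corollary~\ref{cor:be} remains true
up to a factor $\log\log n$ in the density.

\begin{theorem}\label{thm:unweighted}
Let $\Cc$ be a monotone class on which, for every $r$, unweighted distance-$r$
dominating set is locally approximable by a randomized algorithm. Then for
every fixed $\ell$, the $n$-vertex graphs that have a subdivision in $\Cc$ with
paths of length at most $\ell$ have $\Oof(n\log\log n)$ edges.
\end{theorem}

The proofs rest on the following ideas.
\begin{enumerate}
\item Every dominating set can be enlarged, at a small loss in weight, so that
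it contains a cheap cover of every neighborhood (Lemma~\ref{lem:closure}).
This is our only use of neighborhood complexity.
\item We call a subset of a neighborhood \emph{solid} if it cannot be cheaply
split into sets of smaller rank. The algorithm goes through the ranks from the
top and selects a canonical \emph{leader} for every solid set that is still
undominated. There may be very many solid sets, but we show that they share
few leaders (Lemmas~\ref{lem:sieve} and~\ref{lem:type}).
\item For the lower bound, we weight the vertices of a graph of large minimum
degree by their degrees and color them at random. The color classes then
behave like the vertices of a complete graph. Keeping only the subdivided
edges between chosen pairs of colors encodes an arbitrary instance of vertex
cover (Lemma~\ref{lem:weighted-template}). No assumption on girth or
regularity is needed.
\end{enumerate}

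\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. Let $G$ be a graph with
vertex set $V$ and weights $w\colon V\to\mathbb{R}_{>0}$. We write $N[v]$ for
the closed neighborhood of~$v$, and put $N[X]=\bigcup_{x\in X}N[x]$ and
$w(X)=\sum_{x\in X}w(x)$. A set $X$ \emph{dominates} $B$ if $B\subseteq N[X]$.
The least weight of a set dominating $V$ is $\gamma_w$. The \emph{lightest}
vertex of a set is the one of least weight, with ties broken by identifier.
The distance-$r$ dominating sets of $G$ are the dominating sets of the power
$G^r$, in which distinct vertices are adjacent if their distance in $G$ is at
most~$r$.

Initially a vertex knows its identifier, its weight and the parameters of the
algorithm. A randomized algorithm has ratio $\rho$ if its output is always
feasible and has expected weight at most $\rho$ times the optimum.

The graph $G$ has \emph{neighborhood complexity at most $c$} if
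\[|\{N[v]\cap A : v\in V\}|\leq c\,|A|\qquad
\text{for every nonempty }A\subseteq V.\]
We always take $c\geq2$ to be an integer. A class has \emph{linear}
neighborhood complexity if one $c$ works for all its members. A \emph{ladder}
of order $k$ consists of vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that
$b_j\in N[a_i]$ if and only if $i\leq j$. A class is \emph{ladder-free} if the
ladders in its members have bounded order.

\begin{definition}
The \emph{rank} $\rk(F)$ of a set $F\subseteq V$ is defined recursively. The
empty set has rank $-1$, and every other set has rank at least $0$. For
$j\geq0$, we have $\rk(F)\geq j+1$ if there is $u\in V$ such that both
$F\cap N[u]$ and $F\setminus N[u]$ have rank at least~$j$. The rank of $G$ is
$\rk(V)$.
\end{definition}

This is the Littlestone dimension~\cite{littlestone} of the family
$\{N[v]:v\in F\}$. Two properties follow directly from the definition.
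\begin{itemize}
\item[(R1)] If $F\subseteq F'$, then $\rk(F)\leq\rk(F')$.
\item[(R2)] If $F\neq\emptyset$ and $u\in V$, then at most one of $F\cap N[u]$
and $F\setminus N[u]$ has the same rank as $F$.
\end{itemize}
We use two classical facts. The first is due to Shelah and Hodges. The second
is Haussler's packing lemma in the form given by Chazelle's proof.

\begin{fact}[\cite{hodges}, see also~\cite{almm}]\label{fact:ladder}
The rank of a graph without a ladder of order $k$ is bounded by a function
of~$k$.
\end{fact}

\begin{fact}[\cite{haussler,mustafa}]\label{fact:packing}
Let $\mathcal F$ be a family of subsets of a finite set $R$, of VC-dimension
at most $d\geq1$, any two of which differ in at least $k\geq1$ elements. Then
there is $Z\subseteq R$ with $|Z|\leq 4d|R|/k$ and
$|\mathcal F|\leq 2\,|\{F\cap Z:F\in\mathcal F\}|$.
\end{fact}

\begin{corollary}\label{cor:packing}
Let $G$ have neighborhood complexity at most $c$ and let $T,R\subseteq V$.
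Assume that the sets $N[v]\cap R$ for $v\in T$ have at least $k\geq 1$ elements
each and pairwise differ in at least $k$ elements. Then $|T|\leq 17c^2|R|/k$.
\end{corollary}
\begin{proof}
We may assume $T\neq\emptyset$, so $k\leq|R|$. Let $\mathcal F$ consist of
these sets and the empty set. It has at most $c|Z|+1$ traces on any set $Z$.
Its VC-dimension $d$ thus satisfies $1+d(d+1)/2\leq 2^d\leq cd+1$, and so
$d\leq 2c$. By Fact~\ref{fact:packing} we get $|T|+1\leq 2(8c^2|R|/k+1)$, which
implies the claim.\qed
\end{proof}

We can now prove the structural lemma on which both algorithms rely. It takes
the place of the observation from~\cite{lpw,ksv} that in a sparse graph few
neighborhoods are hard to cover. It is modeled on the closure lemma of Drange
et al.~\cite{drange} for unweighted graphs of bounded expansion.

\begin{lemma}\label{lem:closure}
Let $G$ have neighborhood complexity at most $c$, let $w$ be any positive
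weight function, let $0<\eps\leq1$, and put
$K_\eps=2\lceil 36c^3/\eps\rceil$. Let $B,U\subseteq V$ and let
$X\subseteq U$ dominate $B$. Then there is a set $X^*$ with
$X\subseteq X^*\subseteq U$ and $w(X^*)\leq(1+\eps)w(X)$ such that for every
$v\in U$, the set $N[v]\cap B$ is dominated by some $Y\subseteq X^*$ with
\[\sum_{y\in Y}\min\{w(y),w(v)\}\leq K_\eps\, w(v).\]
\end{lemma}
\begin{proof}
Let $k=K_\eps/2$. Order $U$ by non-increasing weight. For $b\in B$ let $f(b)$
be the first vertex of $X$ in $N[b]$. We go through $U$ in this order and
\emph{keep} some of the vertices. When $v$ is reached, let $\Old(v)$ be the set
of vertices of $N[v]\cap B$ that are dominated by a previously kept vertex,
and let $\New(v)$ be the rest of $N[v]\cap B$. We keep $v$ if $v\in X$, or if
\begin{enumerate}
\item[(1)] $w(f(\New(v)))>k\,w(v)$, or
\item[(2)] $\Old(v)$ cannot be dominated by at most $k$ previously kept
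vertices.
\end{enumerate}
Let $X^*$ be the set of kept vertices. If $v$ is kept, we take $Y=\{v\}$.
Otherwise (1) and (2) both fail, and we let $Y$ consist of $f(\New(v))$ and at
most $k$ kept vertices that dominate $\Old(v)$. In both cases $Y$ is as
required.

It remains to bound $w(X^*)$. Let $S_1$ and $S_2$ be the sets of vertices
satisfying (1) and (2), respectively. For $\theta>0$ let
$X_\theta=\{x\in X^*:w(x)\geq\theta\}$. This is an initial segment of $X^*$,
and $w(S)=\int_0^\infty|S\cap X_\theta|\,d\theta$ for every $S\subseteq X^*$.
The two counting bounds below are trivial when $X_\theta$ is empty.

Consider a pair $(v,x)$ with $v\in S_1$, $x\in f(\New(v))$ and
$w(x)\geq\theta$. Choose $b\in\New(v)$ with $f(b)=x$. Then $v$ is the first
vertex of $X^*$ in $N[b]$, and $x$ is the first vertex of $X$ in $N[b]$. Both
lie in $X_\theta$, so the trace $N[b]\cap X_\theta$ determines the pair. Hence
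there are at most $c|X_\theta|$ such pairs. Integrating over $\theta$ gives
\[k\,w(S_1)\leq\sum_{v\in S_1}w(f(\New(v)))\leq c\,w(X^*).\]

Next, divide the vertices $b\in B$ into classes according to
$N[b]\cap X_\theta$, and let $R$ contain one vertex of each class. Then
$|R|\leq c|X_\theta|$. Let $T=S_2\cap X_\theta$ and $v\in T$. The vertex $v$ and
all vertices kept before it lie in $X_\theta$. So $\Old(v)$ is a union of
classes, each of which is dominated by a single previously kept vertex. By (2)
there are more than $k$ of these classes. Moreover, if $v'\in T$ precedes $v$,
then at least $k$ of them are disjoint from $N[v']$, since otherwise $v'$ and
at most $k-1$ further previously kept vertices would dominate $\Old(v)$.
Corollary~\ref{cor:packing} now gives $|T|\leq17c^3|X_\theta|/k$. Integrating,
we get $k\,w(S_2)\leq17c^3w(X^*)$.

Altogether $w(X^*)\leq w(X)+(18c^3/k)\,w(X^*)\leq w(X)+(\eps/2)\,w(X^*)$, and
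therefore $w(X^*)\leq(1+\eps)w(X)$.\qed
\end{proof}

The set $X^*$ appears only in the analysis and is never computed.

\section{Patches and sieves}

The following objects are fixed until the end of Section~\ref{sec:algorithm}.

\begin{tcolorbox}
\begin{tabular}{ll}
$G,w$ & a weighted graph of neighborhood complexity $\leq c$ and rank
$\leq h$,\\
$L_h$ & $=72c^3$, the constant of Lemma~\ref{lem:closure} for $\eps=1$,\\
$L_{j-1}$ & $=6L_j^2$ for $j=h,\dots,1$.
\end{tabular}
\end{tcolorbox}

\begin{definition}
A \emph{patch} is a nonempty subset $F$ of a closed neighborhood. Its
\emph{price} is $p(F)=\min\{w(v):F\subseteq N[v]\}$, and its \emph{type} is
\[\tp(F)=\{u\in V:\rk(F\cap N[u])=\rk(F)\}.\]
The \emph{leader} of $F$ is the lightest vertex of $\tp(F)$.
\end{definition}

We put $p(\emptyset)=0$. Passing to a subset does not increase the price.
Every vertex that dominates $F$ lies in $\tp(F)$, so the leader exists and has
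weight at most $p(F)$. The leader need not dominate all of $F$, but it
dominates at least one vertex of~$F$.

\begin{definition}
A patch $F$ of rank $j$ is \emph{solid} if it is not a union of patches of
rank less than $j$ whose prices sum to at most $2L_j\,p(F)$.
\end{definition}

In particular, every patch of rank $0$ is solid. The type is the predictor of
Littlestone's standard optimal algorithm~\cite{littlestone}, and solid patches
play a role similar to that of the irreducible classes of Ghazi et
al.~\cite{ggkm} in private learning.

To count the leaders of solid patches we compare them with one cheap family of
patches that serves all patches at once.

\begin{definition}
An \emph{$L$-sieve} of a set $C\subseteq V$ is a family $\Ss$ of patches
contained in~$C$ such that every patch $F\subseteq C$ is covered by a subfamily
$\Ss_F\subseteq\Ss$ with
\[\sum_{S\in\Ss_F}p(F\cap S)\leq L\,p(F).\]
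The \emph{cost} of $\Ss$ is $\sum_{S\in\Ss}p(S)$.
\end{definition}

Sieves can be composed. Suppose that we replace every member $S$ of an
$L$-sieve of $C$ by an $M$-sieve of $S$ of cost at most $M\,p(S)$. The result
is an $LM$-sieve of $C$, as we see by applying the sieve of $S$ to $F\cap S$
for each $S\in\Ss_F$. The cost grows by a factor of at most $M$. Note also
that $\{S\}$ is a $1$-sieve of $S$. The next lemma shows that in the absence
of solid patches we can lower the rank in this way.

\begin{lemma}\label{lem:refine}
Let $C$ be a patch of rank $i\geq1$ that contains no solid patch of rank~$i$.
Then $C$ has a $6L_i$-sieve of cost at most $6L_i\,p(C)$ whose members have
rank less than $i$.
\end{lemma}
\begin{proof}
Let $L=L_i$, let $u$ be the leader of $C$, and let $C'=C\cap N[u]$. Then $C'$
has rank $i$, and $C\setminus C'$ has smaller rank by (R2). Every vertex that
dominates $C'$ belongs to $\tp(C)$ by (R1). Hence $p(C')=w(u)\leq p(C)$.

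As $C'$ is not solid, it is a union of patches of rank less than $i$ and of
total price at most $2L\,w(u)$. Call such a patch \emph{expensive} if its price
equals $w(u)$. There are at most $2L$ expensive patches. Let $B$ be the union
of the others, and let $U=\{v\in V:w(v)<w(u)\}$. Choosing a lightest
dominating vertex for each patch that is not expensive, we get a set
$X\subseteq U$ that dominates $B$. The weight of $X$ and the prices of the
expensive patches sum to at most $2L\,w(u)$.

Apply Lemma~\ref{lem:closure} with $\eps=1$ to $B$, $U$ and $X$. Let $\Ss$
consist of the expensive patches and the nonempty sets among $C\setminus C'$
and $B\cap N[x]$ for $x\in X^*$. The cost of $\Ss$ is at most
$p(C)+4L\,w(u)\leq6L\,p(C)$. A vertex $x\in X^*\subseteq U$ has smaller weight
than the leader, so $x\notin\tp(C)$ and $\rk(B\cap N[x])<i$. Thus all members
of $\Ss$ have rank less than $i$.

Now let $F\subseteq C$ be a patch, say $F\subseteq N[v]$ with $w(v)=p(F)$. We
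cover $F\setminus B$ by $C\setminus C'$ and the expensive patches, which
contribute at most $(1+2L)\,p(F)$. To cover $F\cap B$, observe that
$p(F\cap B\cap N[y])\leq\min\{w(y),w(v)\}$ for every~$y$. If $v\in U$, we use
the sets $B\cap N[y]$ for $y$ in the set $Y$ given by Lemma~\ref{lem:closure}.
They contribute at most $L_h\,p(F)\leq L\,p(F)$. If $v\notin U$, we use the
sets $B\cap N[x]$ for all $x\in X$. They contribute at most
$w(X)\leq2L\,w(u)\leq2L\,p(F)$. In both cases the total is at most
$6L\,p(F)$.\qed
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $0\leq j\leq h$ and let $R\subseteq V$ contain no solid patch of rank
greater than $j$. Then $R$ has an $L_j$-sieve of cost at most $L_j\gamma_w$
whose members have rank at most $j$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=h$, apply Lemma~\ref{lem:closure}
with $\eps=1$, $B=R$, $U=V$ and a minimum weight dominating set $X$. The
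nonempty sets $R\cap N[x]$ for $x\in X^*$ have total price at most $2\gamma_w$.
They form an $L_h$-sieve of $R$, again because
$p(F\cap N[y])\leq\min\{w(y),w(v)\}$ whenever $F\subseteq N[v]$.

For $j<h$, take the sieve obtained for $j+1$ and replace each member of rank
$j+1$ by the sieve from Lemma~\ref{lem:refine}. As $L_j=6L_{j+1}^2$, the
composed sieve is as required.\qed
\end{proof}

\section{Finding leaders}

We now show that the sieve of Lemma~\ref{lem:sieve} contains the types of all
solid patches of the top rank. Since we get equality of types, patches that
are found by different vertices agree on their leader without any symmetry
breaking.

\begin{lemma}\label{lem:type}
Let $\Ss$ be an $L_j$-sieve of $R$ whose members have rank at most $j$, and
let $F\subseteq R$ be a solid patch of rank $j$. Then $\tp(F)=\tp(S)$ for some
$S\in\Ss$.
\end{lemma}
\begin{proof}
Call a set $T$ of rank $j$ \emph{decided} if for every $u\in V$ one of
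$T\cap N[u]$ and $T\setminus N[u]$ has rank $j$. A subset of $F$ that is not
decided is a union of at most two patches of rank less than $j$. If none of
the sets $F\cap S$ with $S\in\Ss_F$ were decided, then $F$ would be a union of
patches of rank less than $j$ and of total price at most $2L_j\,p(F)$. As $F$
is solid, some $T=F\cap S$ is decided.

We claim that $\tp(T')=\tp(T)$ for every patch $T'\supseteq T$ of rank $j$. If
$u\in\tp(T)$, then $u\in\tp(T')$ by (R1). If $u\notin\tp(T)$, then
$T\setminus N[u]$ has rank $j$, hence so has $T'\setminus N[u]$, and
$u\notin\tp(T')$ by (R2). Both $F$ and $S$ contain $T$ and have rank~$j$, so
$\tp(F)=\tp(T)=\tp(S)$.\qed
\end{proof}

\begin{corollary}\label{cor:leaders}
If $R\subseteq V$ contains no solid patch of rank greater than $j$, then the
set of leaders of the solid patches of rank $j$ in $R$ has weight at most
$L_j\gamma_w$.
\end{corollary}
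\begin{proof}
Take the sieve $\Ss$ from Lemma~\ref{lem:sieve}. The leader of a patch depends
only on its type. By Lemma~\ref{lem:type}, each of the vertices in question is
the leader of some $S\in\Ss$, and the leader of $S$ has weight at most
$p(S)$.\qed
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{tcolorbox}
Let $R_h=V$. For $j=h,h-1,\dots,0$:
\begin{enumerate}
\item let $D_j$ be the set of leaders of all solid patches of rank $j$ in
$R_j$;
\item let $R_{j-1}=R_j\setminus N[D_j]$.
\end{enumerate}
Return $D_h\cup\dots\cup D_0$.
\end{tcolorbox}

\begin{proof}[of Theorem~\ref{thm:algorithm}]
Rank, price, type and solidity always refer to the whole graph $G$, so they do
not change during the algorithm. Every solid patch of rank $j$ in $R_j$ has a
vertex that is dominated by its leader, and is therefore not contained in
$R_{j-1}$. By induction, $R_j$ contains no solid patch of rank greater
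than~$j$. Single vertices are solid patches of rank $0$. Hence
$R_{-1}=\emptyset$, and the output dominates $G$.

By Corollary~\ref{cor:leaders} we have $w(D_j)\leq L_j\gamma_w$. Since
$6L_j=(6L_h)^{2^{h-j}}$, the ratio is at most
$\sum_jL_j\leq2L_0\leq(432c^3)^{2^h}$.

After two rounds, every vertex $v$ knows the identifier, the weight and the
trace $N[u]\cap N[v]$ of every $u$ for which this trace is nonempty. This
determines the rank, price, leader and solidity of all patches inside $N[v]$.
In phase $j$, the vertex $v$ knows $N[v]\cap R_j$ and informs the leaders of
the solid patches of rank $j$ in this set, which takes two rounds. In a third
round the leaders inform their neighbors, and in a fourth every vertex
announces whether it lies in $R_{j-1}$. The total is $2+4(h+1)$ rounds.\qed
\end{proof}

\section{Sharpening the ratio}

In this section we prove Theorem~\ref{thm:ratio}. We first shrink the
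neighborhoods to get an instance whose degree is bounded in a weighted sense.
Following Picavet~\cite{picavet}, we use sets whose common neighborhood is hard
to dominate from outside. His subsequent use of the sunflower lemma is replaced
by a recursive use of Lemma~\ref{lem:closure}. We then run the primal-dual
procedure of Dory et al.~\cite{dgi}.

\begin{tcolorbox}
Let $G$ have neighborhood complexity at most $c$ and maximum average degree at
most $d$. Let $K=K_\eps$ be as in Lemma~\ref{lem:closure}, and let
$\Lambda=(2K)^{2d}$.
\end{tcolorbox}

Put $a=d/2$. Every subgraph with $s$ vertices has at most $as$ edges. By the
max-flow min-cut theorem, $G$ therefore has a \emph{fractional orientation}:
numbers $o(u,v)\geq0$ for adjacent $u,v$ such that $o(u,v)+o(v,u)=1$, and
$\sum_v o(u,v)\leq a$ for every $u$. It is used only in the analysis.

A nonempty set $A$ is \emph{closed} if it is an intersection of one or more
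closed neighborhoods. We write $\cn(A)=\{e\in V:A\subseteq N[e]\}$, and
$\wmin(A)$ for the least weight of a vertex of $A$.

\begin{lemma}\label{lem:chain}
If $A_0\subsetneq\dots\subsetneq A_s$ are closed sets, then $s\leq2d$.
\end{lemma}
\begin{proof}
A closed set $A$ is determined by $\cn(A)$, so
$\cn(A_0)\supsetneq\dots\supsetneq\cn(A_s)\neq\emptyset$. We can thus choose
distinct vertices $v_i\in A_i$ and distinct vertices $e_i\in\cn(A_i)$. We have
$v_i\in N[e_j]$ for all $(s+1)(s+2)/2$ pairs $i\leq j$. At most $s+1$ pairs
satisfy $v_i=e_j$. Each other pair satisfies $o(v_i,e_j)+o(e_j,v_i)=1$, so there
are at most $2a(s+1)$ of those. Hence $(s+2)/2\leq d+1$.\qed
\end{proof}

\begin{definition}
A closed set $A$ is \emph{forced} if it meets every set $Y$ that dominates
$\cn(A)$ and satisfies $\sum_{y\in Y}\min\{w(y),\wmin(A)\}\leq K\,\wmin(A)$. A
\emph{core} is an inclusion-wise minimal forced set.
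\end{definition}

Every closed neighborhood $N[e]$ is forced, because $e\in\cn(N[e])$. So every
closed neighborhood contains a core.

\begin{lemma}\label{lem:cores}
Some set of weight at most $(1+\eps)\gamma_w$ meets all cores. Moreover, for
every vertex $v$, the sum of $\wmin(A)$ over all cores $A$ containing $v$ is at
most $\Lambda\,w(v)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:closure} with $B=U=V$ to a minimum weight dominating set.
If $A$ is forced and $v$ is its lightest vertex, then $\cn(A)\subseteq N[v]$.
The set $Y\subseteq X^*$ given for $v$ therefore meets $A$. This proves the
first claim.

For a closed set $Z$, let $\sigma(Z)$ be the sum of $\wmin(A)$ over all cores
$A\supseteq Z$. Let $s(Z)$ be the largest $s$ for which there is a chain
$Z=A_0\subsetneq\dots\subsetneq A_s$ of closed sets. We show by induction on
$s(Z)$ that
\[\sigma(Z)\leq(2K)^{s(Z)}\,\wmin(Z).\]
Together with Lemma~\ref{lem:chain}, this gives the second claim when $Z$ is
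the smallest closed set containing $v$.

If $Z$ is forced, then no core other than $Z$ contains it, and we are done.
This includes the case $s(Z)=0$, in which $Z$ is a closed neighborhood.
Otherwise, define $w'(x)=\min\{w(x),\wmin(Z)\}$ for $x\in V$. As $Z$ is not
forced, some $X\subseteq V\setminus Z$ with $w'(X)\leq K\,\wmin(Z)$ dominates
$\cn(Z)$. Apply Lemma~\ref{lem:closure} to $X$ with the weights $w'$, with
$B=\cn(Z)$ and with $U=V\setminus Z$. We get $X^*\subseteq V\setminus Z$ with
$w'(X^*)\leq2K\,\wmin(Z)$.

Let $A\supseteq Z$ be a core. Then $A\neq Z$, and the lightest vertex $v$ of
$A\setminus Z$ satisfies $w'(v)=\wmin(A)$. The set
$\cn(A)\subseteq N[v]\cap B$ is dominated by some $Y\subseteq X^*$ with
\[\sum_{y\in Y}\min\{w(y),\wmin(A)\}=\sum_{y\in Y}\min\{w'(y),w'(v)\}
\leq K\,\wmin(A).\]
So $A$ contains some $x\in X^*$. It then also contains the smallest closed set
$Z_x$ that includes $Z\cup\{x\}$. We have $s(Z_x)<s(Z)$ and
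$\wmin(Z_x)\leq w'(x)$. Summing over the $x\in X^*$ for which $Z_x$ exists, we
get
\[\sigma(Z)\leq\sum_x\sigma(Z_x)\leq(2K)^{s(Z)-1}w'(X^*)
\leq(2K)^{s(Z)}\,\wmin(Z),\]
as claimed.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ratio}]
Let $\lambda=1/((d+1)(1+\eps))$ and $I=\lceil\log_{1+\eps}\Lambda\rceil$. The
algorithm has three steps.
\begin{enumerate}
\item Every vertex $e$ chooses a core inside $N[e]$. Let $\Aa$ be the set of
chosen cores. Each $A\in\Aa$ is managed by the vertex $e_A$ of smallest
identifier that chose it. Note that the map $A\mapsto e_A$ is injective.
\item Let $S=\emptyset$ and $y_A=\lambda(1+\eps)^{-I}\wmin(A)$ for $A\in\Aa$.
The \emph{load} of a vertex $v$ is $\sum_{A\ni v}y_A$. Repeat $I$ times: add to
$S$ every $v$ of load at least $w(v)/(1+\eps)$, and then multiply $y_A$ by
$1+\eps$ for every $A$ disjoint from $S$.
\item Return $S$ together with the lightest vertex of every $A\in\Aa$ that is
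disjoint from $S$.
\end{enumerate}
The cores inside $N[e]$ are determined by the ball of radius $3$ around $e$,
and vertices choosing the same core are at distance at most $2$. So the
algorithm takes $\Oof(I)=\Oof(d\,\eps^{-1}\log(c/\eps))$ rounds. Its output
meets all members of $\Aa$ and hence dominates $G$.

By Lemma~\ref{lem:cores}, the load of $v$ is initially at most $w(v)$. This
remains true, since a load grows by a factor of at most $1+\eps$ in one
iteration and no longer grows once $v\in S$. Summing the loads over the set
from the first part of Lemma~\ref{lem:cores}, we see that the final values
satisfy $\sum_{A\in\Aa}y_A\leq(1+\eps)\gamma_w$.

Let $\Aa'$ consist of the members of $\Aa$ that meet $S$. We have
$y_A\leq\lambda\wmin(A)$ for all $A$, with equality for $A\notin\Aa'$. So the
third step adds weight at most $\sum_{A\notin\Aa'}y_A/\lambda$. Now consider
the total load of $S$, which is a sum over pairs $(v,A)$ with $v\in A\cap S$.
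If $v\neq e_A$, we write $y_A=o(e_A,v)y_A+o(v,e_A)y_A$. For fixed $A$, the first
terms sum to at most $a\,y_A$. For fixed $v$, the second terms sum to at most
$a\lambda w(v)$, since the $e_A$ are distinct. At most one further pair has
$e_A=v$, and it contributes at most $\lambda w(v)$. Therefore
\[\frac{w(S)}{1+\eps}\leq a\sum_{A\in\Aa'}y_A+(a+1)\lambda\,w(S).\]
As $1/(1+\eps)=(2a+1)\lambda$, this gives
$w(S)\leq\sum_{A\in\Aa'}y_A/\lambda$. The output thus has weight at most
$(d+1)(1+\eps)^2\gamma_w$. Running the algorithm with $\eps/3$ in place of
$\eps$ proves the theorem.\qed
\end{proof}

\section{Hiding vertex cover in subdivisions}

Dory et al.~\cite{dgi} reduce vertex cover to domination by subdividing the
edges of the hard graphs of~\cite{kmw} and making the original vertices cheap
to dominate. We use the same principle. The new difficulty is that the class
is given to us, and it need not contain any subdivision of those particular
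graphs. We write $\vc(H)$ for the size of a minimum vertex cover of $H$.

\begin{fact}[\cite{kmw}]\label{fact:kmw}
For all $t$ and $\rho$ there is $m$ such that no randomized $t$-round LOCAL
algorithm computes a $\rho$-approximation of minimum vertex cover on all graphs
with vertex set $[m]$. Here vertex $i$ has identifier $i$, and the algorithm
may depend on~$m$.
\end{fact}

Let $\Gamma$ be a weighted graph whose vertex set is partitioned into blocks
$U_i$ and $U_{ij}=U_{ji}$, for distinct $i,j\in[m]$. Assume that every edge
lies inside a block or joins $U_i$ to $U_{ij}$ for some $i,j$. For a graph $H$
on $[m]$, let $\Gamma_H$ be the subgraph induced by all the $U_i$ and by the
$U_{ij}$ with $ij\in E(H)$. Assume further that each vertex $z$ has a set
$\own(z)$ of \emph{owners} of total weight at most $2w(z)$, where
$\own(z)\subseteq U_i$ for $z\in U_i$ and $\own(z)\subseteq U_i\cup U_j$ for
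$z\in U_{ij}$. Put $\own(D)=\bigcup_{z\in D}\own(z)$.

\begin{definition}
Such a graph $\Gamma$ is an \emph{$(m,r)$-template} if there is $\mu>0$ such
that the following holds for every graph $H$ on $[m]$ with at least one edge.
\begin{itemize}
\item[(T1)] $\Gamma_H$ has a distance-$r$ dominating set of weight at most
$42\mu\vc(H)$.
\item[(T2)] For every distance-$r$ dominating set $D$ of $\Gamma_H$ and every
$ij\in E(H)$ we have $w(\own(D)\cap(U_i\cup U_j))\geq\mu$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:simulation}
If a monotone class $\Cc$ contains an $(m,r)$-template for every $m$, then
minimum weight distance-$r$ dominating set is not locally approximable on
$\Cc$, even with randomization. If the templates have unit weights, the same
holds for the unweighted problem.
\end{lemma}
\begin{proof}
Suppose that an algorithm achieves ratio $\rho$ in $t$ rounds. Take $m$ from
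Fact~\ref{fact:kmw} for $t+2$ and $168\rho$. Fix an $(m,r)$-template
$\Gamma\in\Cc$ and identifiers for its vertices. On a network $H$ with vertex
set $[m]$ we simulate the algorithm on $\Gamma_H\in\Cc$ as follows.

In the first round, node $i$ learns its neighbors in $H$. It then simulates
the block $U_i$ and the blocks $U_{ij}$ for its neighbors $j>i$. Adjacent
vertices of $\Gamma_H$ are simulated by equal or adjacent nodes, so $t$ rounds
suffice to compute the output~$D$. After one more round, node $i$ knows
$\own(D)\cap U_i$. It joins the vertex cover if it is not isolated and this set
has weight at least $\mu/2$.

By (T2) the result is a vertex cover. It is empty if $H$ has no edges.
Otherwise its size is at most $2w(\own(D))/\mu\leq4w(D)/\mu$, and by (T1) its
expected size is at most $168\rho\vc(H)$. This contradicts
Fact~\ref{fact:kmw}.\qed
\end{proof}

Let $J^{(\ell)}$ be the graph obtained from $J$ by replacing every edge by a
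path with exactly $\ell$ edges.

\begin{lemma}\label{lem:weighted-template}
For every $m$ there is $\delta$ with the following property. If $J$ has minimum
degree at least $\delta$ and $r<\ell\leq2r$, then some subgraph of $J^{(\ell)}$,
with suitable weights, is an $(m,r)$-template.
\end{lemma}
\begin{proof}
Let $q=m+1$ and $M=|E(J)|$. Degrees refer to $J$, and the \emph{volume} of a
set of vertices is the sum of their degrees. Color the vertices of $J$
independently and uniformly with $0,\dots,m$. Call $v$ \emph{good} if it has at
least one and at most $2\deg(v)/q$ neighbors of each color. For $i\in[m]$ let
$P_i$ be the set of good vertices of color~$i$.

By Chebyshev's inequality, a vertex fails to be good with probability at most
$q^2/\delta$. So the expected volume of these vertices is at most
$2Mq^2/\delta$. The volume of a color class has mean $2M/q$, and the number of
edges between two color classes has mean $2M/q^2$. Both have variance at most
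$\sum_v\deg(v)^2$; for the latter, note that disjoint edges are colored
independently. All degrees are less than $|V(J)|\leq2M/\delta$, so this sum is
at most $4M^2/\delta$. If $\delta$ is large in terms of $q$, the inequalities
of Markov and Chebyshev therefore give a coloring in which
\begin{itemize}
\item every $P_i$ has volume at most $4M/q$, and
\item there are at least $M/q^2$ edges between $P_i$ and $P_j$ whenever
$i\neq j$.
\end{itemize}
We also take $\delta\geq2q$, so that $|V(J)|\leq M/q$.

Let $s=2r+1-\ell$ and note that $1\leq s\leq r<\ell$. The subgraph $\Gamma$ of
$J^{(\ell)}$ consists of the sets $P_i$ and two kinds of paths. A \emph{link}
is the path replacing an edge between $P_i$ and $P_j$ with $i\neq j$, and we
keep all links. For every $v\in P_i$ we also keep a \emph{tail}, formed by the
first $s$ edges of the path from $v$ to one neighbor of color~$0$. The last
vertex of the tail is its \emph{tip}. The block $U_i$ consists of $P_i$ and its
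tails, and $U_{ij}$ consists of the inner vertices of the links between $P_i$
and~$P_j$.

A tip has weight $1$ and no owner. A vertex $v\in P_i$ and the inner vertices
of its tail have weight $\deg(v)$ and the single owner $v$. The inner vertices
of the link between $u$ and $v$ have weight $\deg(u)+\deg(v)$ and the owners
$u$ and $v$. Let $\mu=M/(2q)$.

For (T1), let $T$ be a minimum vertex cover of $H$. Select all tips and all
$P_i$ with $i\in T$. The tip of $v$ dominates the tail of $v$ and all vertices
within distance $r-s=\ell-r-1$ of $v$. Every link of $\Gamma_H$ has a selected
end $u$. Its vertices that are more than $r$ steps from $u$ are at most
$\ell-r-1$ steps from the other end. So the selected set is a distance-$r$
dominating set. Its weight is at most $M/q+4|T|M/q\leq10\mu|T|$.

For (T2), consider a link of $\Gamma_H$ between $u\in P_i$ and $v\in P_j$. Let
$z$ be its inner vertex that is $r$ steps from $u$. A vertex within distance
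$r$ of $z$ lies on this link or within distance $r-(\ell-r)=s-1$ of $v$. In the
second case it is $v$, an inner vertex of the tail of $v$, or an inner vertex
of a link at $v$. In every case it has $u$ or $v$ as an owner. Hence $\own(D)$
covers all edges of $J$ between $P_i$ and $P_j$. There are at least $M/q^2$ of
them, and a good vertex $x$ covers at most $2w(x)/q$. It follows that
$w(\own(D)\cap(P_i\cup P_j))\geq M/(2q)=\mu$.\qed
\end{proof}

If $J$ is regular, we can do without weights at the expense of a larger
radius. The light tips are replaced by a small set of common neighbors.

\begin{lemma}\label{lem:unweighted-template}
For every $m$ there is $\delta$ with the following property. If $J$ is
$\delta$-regular and $\ell\geq1$, then some subgraph of $J^{(\ell)}$, with unit
weights, is an $(m,2\ell-1)$-template.
\end{lemma}
\begin{proof}
Let $n=|V(J)|$, $r=2\ell-1$ and $\pi=1/(m+\binom m2+2)$. Place every vertex of
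$J$ independently into one of the classes $P_i$, $Q_{ij}$ and $O$, with
probability $\pi$ each, or into one of the classes $Z_i$, with probability
$\pi/m$ each. Here $i$ ranges over $[m]$ and $ij$ over the unordered pairs.
Consider the event that, in some class, the number of neighbors of a given
vertex is not between $1/2$ and $3/2$ times its mean. By the Chernoff bound its
probability is exponentially small in $\delta$, and it is mutually independent
of all but at most $\delta^2$ other such events. For large $\delta$, the
Lov\'asz local lemma gives a partition in which none of these events occurs.
By double counting, the size of each class is then also between $1/2$ and
$3/2$ times its mean.

For each pair $i<j$ choose a maximal family of vertex-disjoint paths $xyx'$ in
$J$ with $x\in P_i$, $y\in Q_{ij}$ and $x'\in P_j$. Let $k$ be its size. For an
unused vertex of $Q_{ij}$, all its neighbors in $P_i$ or all its neighbors in
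$P_j$ are used. It thus has at least $\pi\delta/2$ neighbors among the $2k$
ends of the paths, each of which has at most $3\pi\delta/2$ neighbors in
$Q_{ij}$. So at most $6k$ vertices of $Q_{ij}$ are unused, and
$k\geq\pi n/14$. Let $\mu=\pi n/14$.

We define a subgraph $\Gamma$ of $J^{(\ell)}$. The block $U_i$ consists of
$P_i$, of $Z_i$, and, for every $v\in P_i$, of the path replacing one edge from
$v$ to $Z_i$. Each $v\in P_i$ owns itself, and the other vertices of $U_i$ have
no owner. For every chosen path $xyx'$ we keep its subdivision, called a link,
and a tail formed by the first $\ell-1$ edges of the path from $y$ to one
neighbor in $O$. The inner vertices of the link and the vertices of the tail
belong to $U_{ij}$ and have the owners $x$ and $x'$.

The last vertex of this tail has distance exactly $r$ from $x$ and from $x'$.
It can therefore be dominated only from the link or the tail. Since the chosen
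paths for the pair $ij$ are disjoint, (T2) follows. For (T1), let $T$ be a
minimum vertex cover of $H$. The sets $Z_i$ together dominate everything at
distance $r$ except for the tails, including their first vertices $y$. The
tails in $\Gamma_H$ are dominated by the $P_i$ with $i\in T$. The total size of
these sets is at most $(1+|T|)\cdot3\pi n/2\leq42\mu|T|$.\qed
\end{proof}

\section{The characterization}

It remains to connect the two sides. The next two lemmas are known in various
forms, see~\cite{dvorak-thesis,sparsity}. We include their short proofs because
the exact path lengths matter here.

\begin{lemma}\label{lem:doubling}
For every integer $k\geq1$, every graph of sufficiently large average degree
contains $J^{(2)}$ as a subgraph for some $J$ of average degree at least $k$.
\end{lemma}
\begin{proof}
Pass to a bipartite subgraph of large minimum degree with sides $A$ and $B$,
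where $|A|\geq|B|$. Put each vertex of $B$ into a set $B'$ independently with
probability $1/(4k)$. With probability at least $1/2$ we have
$|B'|\leq|B|/(2k)$. With probability close to $1$, at least half of the
vertices of $A$ have more than $k$ neighbors in $B'$. Fix $B'$ with both
properties. Go through these vertices of $A$ and assign to each a pair of its
neighbors in $B'$ that has not been assigned before. If this never fails, the
pairs form a graph $J$ on $B'$ with at least $k|B'|$ edges. If it fails at some
vertex, the assigned pairs contain $J=K_{k+1}$.\qed
\end{proof}

An \emph{$\ell$-fan} from $v$ to a set $S$ is a family of paths of length at
most $\ell$ from $v$ to $S\setminus\{v\}$ that pairwise share only $v$.

\begin{lemma}\label{lem:fan}
Let $\tau_\ell(G)\leq d$ and let $S\neq\emptyset$. If every $v\in S$ has an
$\ell$-fan to $S$ with $k$ paths, then $k\leq2d\ell(1+d\ell)^\ell$.
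\end{lemma}
\begin{proof}
Let $S_0=S$. Given $S_i$, choose a maximal family $\mathcal P_i$ of paths of
length at most $\ell$ that join distinct pairs of vertices of $S_i$ and whose
interiors avoid $S_i$ and each other. Let $S_{i+1}$ be the union of $S_i$ and
these paths. Then $|\mathcal P_i|\leq d|S_i|$ and
$|S_{i+1}|\leq(1+d\ell)|S_i|$.

Consider a path of the fan of $v\in S$, and let $z_i$ be its first vertex after
$v$ that lies in $S_i$. The positions of $z_0,\dots,z_\ell$ on the path are
non-increasing and lie in $[\ell]$. So $z_i=z_{i+1}$ for some $i<\ell$. The
interior of the segment from $v$ to $z_i$ avoids $S_{i+1}$, so by maximality
$\mathcal P_i$ contains a path joining $v$ and $z_i$. Different paths of the
fan give different vertices $z_i$. Hence
$k|S|\leq2\sum_{i<\ell}|\mathcal P_i|\leq2d\ell(1+d\ell)^\ell|S|$.\qed
\end{proof}

Given a linear order on $V$, let $W_\ell(v)$ be the set of vertices $u$ such
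that $u$ is the smallest vertex on some path of length at most $\ell$ from $v$
to $u$. The \emph{weak coloring number} $\wcol_\ell(G)$ is the minimum over all
orders of $\max_v|W_\ell(v)|$.

\begin{fact}[\cite{dvorak,ky}]\label{fact:adm}
If every nonempty $S\subseteq V$ contains a vertex whose $\ell$-fans to $S$
have at most $k$ paths, then $\wcol_\ell(G)$ is bounded by a function of $k$
and $\ell$.
\end{fact}

\begin{fact}[\cite{rss}]\label{fact:nc}
The neighborhood complexity of $G^r$ is bounded by a function of $r$ and
$\wcol_{2r}(G)$.
\end{fact}

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
Clearly (a) implies (b).

Assume (c). By Lemma~\ref{lem:fan} and Fact~\ref{fact:adm} there is $\omega$
with $\wcol_{2r}(G)\leq\omega$ for all $G\in\Cc$. By Fact~\ref{fact:nc}, the
graphs $G^r$ have linear neighborhood complexity. We check that they are
ladder-free (compare~\cite{fpst}). Fix an order witnessing
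$\wcol_{2r}(G)\leq\omega$ and a ladder $a_1,\dots,a_k,b_1,\dots,b_k$ in $G^r$.
For $i<j$ let $z_{ij}$ be the smallest vertex on a shortest path in $G$ from
$a_i$ to $b_j$. Color the pair $ij$ with the position of $z_{ij}$ in
$W_{2r}(a_i)$, its position in $W_{2r}(b_j)$, and $\dist(a_i,z_{ij})$. This uses
at most $\omega^2(r+1)$ colors. If $k$ is large, Ramsey's theorem gives four
indices, which we rename $1<2<3<4$, all of whose pairs have the same color.
Then $z_{12}=z_{14}=z_{34}$, and this vertex has the same distance from $a_3$
as from $a_1$. So $\dist(a_3,b_2)\leq\dist(a_1,b_2)\leq r$, a contradiction.

By Fact~\ref{fact:ladder}, Theorem~\ref{thm:algorithm} applies to all the
graphs $G^r$ with the same $c$ and $h$. One round in $G^r$ can be simulated by
$r$ rounds in $G$. This proves (a).

Finally, assume that (c) fails. Keeping only the paths of the most frequent
length in a subdivision, we find $\ell\leq2r$ such that $\Cc$ contains
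$J^{(\ell)}$ for graphs $J$ of arbitrarily large average degree. Take the
largest such $\ell\leq 2r$. By Lemma~\ref{lem:doubling}, the length $2\ell$ has
the same property, and so $\ell>r$. Passing to subgraphs, we may assume that
the graphs $J$ have arbitrarily large minimum degree. By
Lemmas~\ref{lem:weighted-template} and~\ref{lem:simulation}, (b) fails.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unweighted}]
Suppose that the conclusion fails. As above, there is $\ell$ such that $\Cc$
contains $J^{(\ell)}$ for $n$-vertex graphs $J$ whose average degree exceeds any
given multiple of $\log\log n$. Janzer and Sudakov~\cite{js} proved that for
every $\delta$ there is $C_\delta$ such that average degree at least
$C_\delta\log\log n$ forces a $\delta$-regular subgraph. So for every $\delta$,
the class contains $J^{(\ell)}$ for some $\delta$-regular $J$. By
Lemmas~\ref{lem:unweighted-template} and~\ref{lem:simulation}, unweighted
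distance-$(2\ell-1)$ dominating set is not locally approximable on $\Cc$.\qed
\end{proof}

\begin{example}\label{ex:unweighted}
Let $\Cc$ consist of all subgraphs of the graphs $K_n^{(2)}$. Then $\tau_2$ is
unbounded on $\Cc$. Select all vertices of degree at least $3$ and all vertices
that they do not dominate. Vertices of degree at least $3$ are pairwise
non-adjacent, so every closed neighborhood contains at most three selected
vertices. For unit weights this is a $3$-approximation. Hence
Theorem~\ref{thm:dichotomy} has no literal unweighted counterpart.
\end{example}

\section{Conclusion}

On monotone classes, weighted distance-$r$ domination has a constant factor
approximation in a constant number of rounds exactly when $\tau_{2r}$ is
bounded, and randomization does not move this boundary. For $r=1$, the ratio
$d+1+\eps$ in terms of the maximum average degree $d$ is available on all these
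classes. The general algorithm needs only linear neighborhood complexity and
the absence of long ladders.

We leave three questions open. First, powers of paths rule out deterministic
algorithms for all classes of linear neighborhood complexity, but a randomized
constant round algorithm may exist. Second, we do not know whether the factor
$\log\log n$ can be removed from Theorem~\ref{thm:unweighted}, which would make
Corollary~\ref{cor:be} true for unit weights. Third, our algorithms use large
messages, and it would be interesting to know whether the case $r=1$ of
Theorem~\ref{thm:dichotomy} holds in the CONGEST model.

\end{document}
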